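\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\C}{{\mathbf C}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\CM}{\mathfrak{CM}}
\newcommand{\Enat}{E^{\natural}}
\newcommand{\Enatbar}{\overline{E}^{\natural}}
\newcommand{\End}{\on{End}}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\diag}{\on{diag}}
\newcommand{\del}{\partial}

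\begin{document}

\title[Tweaking Flows with Arbitrary Framing]{Tweaking Flows of Calogero-Moser Systems with Arbitrary Framing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The spin Calogero-Moser (or CM) systems \cite{GH} describe interacting particles with internal degrees of freedom. Ben-Zvi and Nevins \cite{BN} placed them in a larger family, the {\em framed} CM systems. These depend on a cubic curve $E$, a number of particles $n\geq 1$, and a torsion sheaf $T\neq 0$ on the smooth locus of $E$. The phase space $M=\CM_n(E,T)$ parametrizes one-dimensional sheaves on a ruled surface $\Enatbar$ whose restriction to a section $E_\infty$ is identified with $T$. Such a sheaf can be {\em tweaked}, that is, reglued along $E_\infty$ by a Laurent endomorphism.

The main theorem of \cite{BN} (Theorem 5.10 there) says that the CM hamiltonian flows are tweaking flows, and that they generate all tweaking flows when $T$ is {\em simple}, i.e.\ a sum of skyscrapers at distinct points. This hypothesis excludes every spin system with more than one spin. We remove it, and we determine how far the hamiltonians of \cite{BN} themselves suffice.

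Section \ref{review} describes the phase space and Section \ref{hitchin} studies its Hitchin map. The main theorem is proved in Section \ref{flows}. Section \ref{original} concerns the original hamiltonians, and Section \ref{integrability} complete integrability.

\subsection{The Hitchin Map}
Let $S$ be the support of $T$ and $k$ its length. For $x\in S$, with local coordinate $z$, write
$$T_x=\bigoplus_{\alpha=1}^r\C[z]/z^{\lambda_\alpha},\qquad \lambda_1\geq\dots\geq\lambda_r>0,$$
and put $\lambda_\alpha=0$ for $\alpha>r$. Define
$$m_j(x)=\lambda_1+\dots+\lambda_j,\qquad d=\sum_{x\in S}\sum_{j=1}^n m_j(x).$$
A point of $M$ determines a twisted Higgs field $\eta$, and we consider the hamiltonians
\begin{equation}\label{hamiltonians}
H_{i,a,x}=\frac{1}{i+1}\Res_x z^a\Tr(\eta^{i+1})\,dz\qquad(i,a\geq0,\ x\in S).
\end{equation}
Those of \cite{BN} are $H_{i,x}=H_{i,0,x}$. In Proposition \ref{coordinates} we list $d$ of the functions \eqref{hamiltonians} that are global coordinates on the base $B$ of the Hitchin map $h:M\to B$. Our basic geometric result is the following.

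\begin{thm}[Theorem \ref{smooth}]
For all $E$, $T$ and $n$, the map $h$ is a submersion outside a closed subset of codimension at least two.
\end{thm}

\subsection{Tweaking Flows}
By a {\em tweaking flow} we mean a vector field on an open subset of $M$ whose value at every point is a tweaking. Every section of the CM algebroid of \cite{BN} defines one.

\begin{thm}[Theorem \ref{main}]\label{intro main}
For all $E$, $T$ and $n$, the hamiltonian flows of the $H_{i,a,x}$ generate all tweaking flows along $E_\infty$. More precisely, the tweaking flows form a free $\Oo_M$-module of rank $d$, and the commuting flows of the $d$ hamiltonians of Proposition \ref{coordinates} are a basis.
\end{thm}

For simple framing only $a=0$ occurs in this basis, and we recover the generation statement of \cite{BN}. In general, special sheaves can have more than $d$ independent tweakings, but the extra ones do not extend to flows (Remark \ref{pointwise}). By \cite{BN2}, a Fourier-Mukai transform identifies the CM algebroid with the KP algebroid on framed $\cD$-bundles, so the theorem also describes the flows of the latter.

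\subsection{The Original Hamiltonians}
If $m_n(x)=1$ for all $x\in S$, then the flows of the $H_{i,x}$ alone generate all tweaking flows. In the other cases the answer depends on the type of $E$. Let $b\in E$ be the origin; the $k$-spin system is the case $T=\Oo_b^k$.

\begin{thm}[Theorems \ref{torelli}, \ref{generic} and \ref{everywhere}]\label{intro original}
\mbox{}
\begin{enumerate}
\item If $E$ is smooth and $S=\{b\}$, the values of the $H_{i,b}$ determine the spectral curve.
\item The flows of the $H_{i,x}$ generate all tweaking flows on a dense open subset of $M$, except exactly when $E$ is singular, $S=\{b\}$ and $m_n(b)\geq2$.
\item Suppose $b\in S$ and $m_n(b)\geq 2$. Then they generate all tweaking flows on the whole of $M$ if and only if $E$ is smooth, $T=\Oo_b^2$ and $n$ is odd.
\end{enumerate}
\end{thm}

For example, when $k\leq n$ the elliptic $k$-spin hierarchy contains $nk-\binom k2$ independent flows, while its rational and trigonometric limits contain only $n$. If $m_n(x)\geq2$ only at points $x\neq b$, we do not decide whether the open subset in (2) is all of $M$.

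\subsection{Complete Integrability}
We have $\dim M=2nk$, and $d=nk$ exactly when every $T_x$ is cyclic. In the other cases the automorphisms of $T$ supply the missing integrals.

\begin{thm}[Theorem \ref{aci}]
For all $E$, $T$ and $n$, the coordinates of $h$ together with $nk-d$ explicit regular functions form an algebraically completely integrable system on $M$.
\end{thm}

\subsection{Related Work}
In the spin case, Krichever, Babelon, Billey and Talon \cite{KBBT} counted the parameters of the spectral curve and solved the equations of motion for generic initial data. Prokofev and Zabrodin \cite{PZ} showed that the sum of the branches of the spectral curve at infinity generates the hamiltonians of the matrix KP flows; this is the series \eqref{generating} below. Integrability of rational and trigonometric spin systems is studied in \cite{GH,Re,CS,FG}, and Penciak \cite{Pe} carried the spectral description of \cite{BN} over to Ruijsenaars-Schneider systems. Vector fields on ordinary Higgs moduli spaces were classified by Baraglia \cite{Ba}. We know of no earlier form of Theorems \ref{intro main} and \ref{intro original} for non-simple framing.

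The passage from local regularity to smoothness of $h$ follows a pattern familiar for ordinary Hitchin systems, see \cite{Ng}. Proposition \ref{transcendence} uses the method of Ax and Rosenlicht \cite{Ax,Ro}, and is close to the independence theorems for autonomous differential equations in \cite{HI,NPT}. Section \ref{integrability} applies Thimm's method \cite{Th} (compare \cite{KW}) to the invariants of centralizers studied in \cite{PPY,BB}.

\section{The Framed Calogero-Moser Phase Space}\label{review}

\subsection{The Surface $\Enat$}
Let $E$ be a smooth, nodal or cuspidal Weierstrass cubic, with smooth locus $\G$ and invariant differential $dz$. Near a point of $\G$, we let $z$ denote the primitive of $dz$ vanishing there. Let $\zeta$ be the Weierstrass function, $\cot z$ or $1/z$ in the three cases.\footnote{In the nodal case we follow the definition $\zeta\,dz=d\log\sigma$ of \cite[Section 4.1]{BN}, which gives $\cot z$, and not the formula $1/\sin z$ printed there. The difference matters only in Section \ref{original}.} The affine line bundle $\Enat\to E$ has a fiber coordinate $\kappa$ over $E\setminus b$, and the fiber coordinate $\kappa+\zeta$ near $b$. We put $t_x=\kappa$ for $x\neq b$ and $t_b=\kappa+\zeta$, and write $t$ when $x$ is understood.

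Let $\pi:\Enatbar=\Enat\cup E_\infty\to E$ be the associated ruled surface. Let $\cA$ be the direct image of $\Oo_{\Enat}$, filtered by the degree in $t$.

\begin{lemma}\label{residue}
Let $\tau:\cA_{\leq j+1}\to\Oo_E(*S)$ be $\Oo_E$-linear. Suppose that $\tau$ vanishes on $\cA_{\leq j-1}$ and that $\tau(t^j)$ is a constant $c$. Then $\sum_{x\in S}\Res_x\tau(t_x^{j+1})dz=(j+1)c$. Moreover $H^1(E,\cA)=0$.
\end{lemma}
\begin{proof}
Apply the residue theorem to $\tau(\kappa^{j+1})$, which equals $\tau(t_b^{j+1})-(j+1)c\zeta$ near $b$. This proves the formula. It follows by induction that every map $\cA_{\leq j+1}\to\Oo_E$ vanishes on $\cA_{\leq j}$. By Serre duality the maps $H^1(\cA_{\leq j})\to H^1(\cA_{\leq j+1})$ are zero.
\end{proof}

\subsection{Higgs Bundles and Spectral Sheaves}
By \cite[Theorem 4.11]{BN}, $M$ is the moduli space of quadruples $(W,\eta,u,v)$ of the following kind.
\begin{enumerate}
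\item $W$ is a rank $n$ iterated extension of degree zero line bundles on $E$.
\item $v:W\to T$ and $u:T\to W(*S)/W$ are maps of sheaves.
\item $W(*S)$ is an $\cA$-module, and the operator $\eta$ by which $t$ acts has principal part $uv$.
\end{enumerate}
The Fourier-Mukai transform identifies the bundles in (1) with torsion sheaves on $\G$. Thus they form an abelian category, and $W=\bigoplus_q W_q$, where $W_q$ is an iterated extension of copies of $L_q=\Oo(q-b)$.

On the formal disc at $x\in S$, trivialize $W$ and lift $u,v$ to matrices over $\C[[z]]$ of sizes $n\times r$ and $r\times n$. Then
\begin{equation}\label{local}
\eta=Y+u\Lambda^{-1}v,\qquad Y\in\mathfrak{gl}_n[[z]],\quad \Lambda=\diag(z^{\lambda_1},\dots,z^{\lambda_r}).
\end{equation}
Let $W'$ be the extension of $T$ by $W$ defined by $u$. The spectral sheaf $\cF$ is the cokernel of the map $\pi^*W(-E_\infty)\to\pi^*W'$ given by $t-\eta$ and $v$. Over the disc, and away from $E_\infty$, it is presented by the matrix
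\begin{equation}\label{presentation}
\begin{pmatrix}t-Y&-u\\-v&\Lambda\end{pmatrix},\quad\text{of determinant }\det\Lambda\cdot\det(t-\eta).
\end{equation}
We write $C$ for the Fitting support of $\cF$, and call $P=\det(t-\eta)$ its {\em spectral polynomial}. For fixed $T$, each determines the other.

\subsection{The Symplectic Structure}
The formula $\langle u,v\rangle=\sum_x\Res_x\Tr(uv)dz$ is a perfect pairing of two spaces of dimension $nk$. The action of $\kappa$ is an ordinary Higgs field, whose principal part is $uv$ minus that of $\zeta\cdot\on{Id}$ at $b$. By Serre duality, a triple $(W,u,v)$ admits an $\eta$ if and only if
\begin{equation}\label{moment}
\langle u,v\phi\rangle=\Tr\phi\qquad\text{for all }\phi\in\End W,
\end{equation}
and $\eta$ is then unique up to $\End W$.

Let $N$ be a large multiple of the divisor $S+b$, and $Bun(N)$ the space of bundles $W$ trivialized over $N$. The condition on principal parts presents $M$ as a hamiltonian reduction of
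\begin{equation}\label{reduction}
T^*Bun(N)\times T^*\on{Hom}(\Oo^n,T)
\end{equation}
by $GL_n(\Oo_N)$. The stabilizers are trivial. Indeed, if $1+\phi$ is an automorphism of $(W,\eta,u,v)$, then $v\phi=0$. So $\eta$ restricts without poles to the subbundle $\on{im}\phi$, and Lemma \ref{residue} for the trace, with $j=0$, shows that this subbundle has rank zero. Hence $M$ is smooth and symplectic of pure dimension $2nk$. We write $X_H$ for the hamiltonian vector field of $H$.

\subsection{Particle Coordinates}
Let $M^0\subset M$ be the open set where $W$ is a sum of distinct line bundles. Let $M^1$ be the locus where one $W_q$ is indecomposable of rank two and the others have rank at most one.

\begin{lemma}\label{strata}
$M^0$ is dense, and $M\setminus(M^0\cup M^1)$ has codimension at least two.
\end{lemma}
\begin{proof}
Stratify $M$ by the isomorphism types of the nonzero $W_q$, letting the points $q$ move. Since $\dim\Aut W=\dim\End W$, a stratum has codimension $\sum_q(e_q-1)$, where $e_q$ is the codimension of the conditions \eqref{moment} for $W_q$.

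The traceless $\phi\in\End W_q$ give homogeneous quadrics, of rank $2k\on{rk}\phi$. The inhomogeneous equation for $\phi=1$ cuts the cone they define properly. So $e_q\geq2$ if $\on{rk}W_q\geq 2$. If $W_q$ is decomposable or has rank at least three, there are two independent traceless endomorphisms, one of which has rank at least two. The quadric of that one is irreducible, so $e_q\geq3$.
\end{proof}

On $M^0$, order the summands $L_{q_i}$ and trivialize them over $N$. Then $u$ and $v$ have components $u_i,v_i$ for $1\leq i\leq n$. With $f_{ij}=\langle u_i,v_j\rangle$, condition \eqref{moment} says that each $(u_i,v_i)$ lies on the irreducible quadric $Q=\{f_{ii}=1\}\subset\C^{2k}$. We obtain an irreducible variety $\widetilde M$ with a smooth surjection to $M^0$. It is an affine bundle over the product of $Q^n$ and the space of positions and trivializations. Its fibers are the sets $\{\eta_0+\diag(p):p\in\C^n\}$, and we call $p$ the momenta.

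\begin{lemma}\label{slice}
Let $Z\subset\C^{2nk}$ be closed and invariant under $GL_n$ and under rescaling of $u$. Then $Z\cap Q^n$ has codimension at least $\min(2,\on{codim}Z)$ in $Q^n$.
\end{lemma}
\begin{proof}
The derivatives of $(f_{11},\dots,f_{nn})$ along an orbit span the same space as $(1,\dots,1)$ and the vectors $f_{ij}(e_i-e_j)$. So the action map $GL_n\times\C^\times\times Q^n\to\C^{2nk}$ is smooth away from the loci $f_{ij}=f_{ji}=0$, $i\neq j$. These loci have codimension two, or are empty if $k=1$.
\end{proof}

\section{The Hitchin Map}\label{hitchin}

\subsection{The Hitchin Base}
Write $P=\sum_j(-1)^jc_jt^{n-j}$. Applying the Cauchy-Binet formula to \eqref{local} shows that $c_j$ has a pole of order at most $m_j(x)$ at $x$. Let $B$ be the space of monic sections of $\cA_{\leq n}(*S)$ satisfying these bounds, and let $h:M\to B$ send $\cF$ to $P$.

Let $\cB\subset\cA_{\leq n-1}(*S)$ be the subsheaf with basis $z^{-m_j(x)}t^{n-j}$, $1\leq j\leq n$, at each $x\in S$. It is filtered with quotients $\Oo(D_j)$, where $D_j=\sum_xm_j(x)x$. Hence $H^1(\cB)=0$, and $B$ is an affine space of dimension $d$ modelled on $H^0(\cB)$. For $P\in B$, let $\tau_P:\cA\to\Oo_E(*S)$ be the trace of multiplication on $\cA(*S)/(P)$. Since $\Tr\eta^j=\tau_P(t^j)$, the $H_{i,a,x}$ are polynomials on $B$.

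\begin{prop}\label{coordinates}
Fix $x_0\in S$. In the list
$$H_{j-1,a,x}\qquad(x\in S,\ 1\leq j\leq n,\ 0\leq a<m_j(x)),$$
replace $H_{0,0,x_0}$ by $\sum_xH_{n,0,x}$. The resulting functions define an isomorphism $B\cong\C^d$.
\end{prop}
\begin{proof}
An injective polynomial map $\C^d\to\C^d$ is an isomorphism, so we prove injectivity. Suppose that the functions agree at $P\neq P'$. Then so does $H_{0,0,x_0}$, because $\sum_xH_{0,0,x}=n$ by Lemma \ref{residue}.

Let $P-P'$ have degree $n-j$ and leading coefficient $\delta\in H^0(\Oo(D_j))$. By Newton's identities, $\tau=\tau_P-\tau_{P'}$ vanishes on $\cA_{\leq j-1}$, and $\tau(t^j)=-j\delta$. As the $H_{j-1,a,x}$ in the list agree, $\delta$ has no poles, so it is a nonzero constant. By Lemma \ref{residue}, $\sum_xH_{j,0,x}$ takes different values at $P$ and $P'$. This is a contradiction.
\end{proof}

\subsection{A Local Criterion}
Let $\cD$ be the coherent sheaf on $E$ of first-order variations of $(\eta,u,v)$ with $W$ fixed. Then $T_\cF M$ is the first hypercohomology of the complex $\sEnd\,W\to\cD$ given by gauge transformations. Let $\cH$ be the cokernel of this map. The variation of $P$ is an $\Oo_E$-linear map $\cH\to\cB$. We say that $\cF$ is {\em regular at} $y\in E$ if this map is surjective at $y$.

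\begin{lemma}\label{criterion}
If $\cF$ is regular at every point of $E$, then $h$ is a submersion at $\cF$. If $P$ is squarefree, then any variation of $(Y,u,v)$ at $x\in S$ that preserves $P$ is induced, up to gauge, by a vector in $\ker dh$ that is trivial up to gauge at the other points of $S$.
\end{lemma}
\begin{proof}
The map $T_\cF M\to H^0(\cH)$ is surjective because $E$ is a curve. Under either hypothesis $\eta$ is generically cyclic, so $\cH\to\cB$ is generically an isomorphism and its kernel has finite support. Both claims follow.
\end{proof}

For $y\notin S$, regularity means that the matrix $\eta(y)$ is cyclic. For $x\in S$, let bars denote values at $z=0$, except that $\bar c_j$ denotes the value of $z^{m_j(x)}c_j$. This is a polynomial in $(\bar Y,\bar u,\bar v)$. By Nakayama's lemma, regularity at $x$ means that $(\bar c_1,\dots,\bar c_n)$ is a submersion in these variables. Put $\rho=\min(n,r)$. For $j\leq\rho$,
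\begin{equation}\label{leading}
\bar c_j=\sum_{|J|=j}\ \sum_I\det\bar u_{JI}\det\bar v_{IJ},
\end{equation}
where $I$ runs over the $j$-element sets with $\sum_{\alpha\in I}\lambda_\alpha=m_j(x)$. If $r<n$, the remaining $\bar c_j$ are, up to sign, coefficients of the determinant of \eqref{presentation} at $z=0$.

\begin{lemma}\label{poles}
Fix $x\in S$. For $(u,v)$ outside a subset of codimension at least two in $Q^n$, the following hold.
\begin{enumerate}
\item $(\bar c_1,\dots,\bar c_\rho)$ is a submersion in the unconstrained variables $(\bar u,\bar v)$.
\item If $r<n$, then $(\bar c_{r+1},\dots,\bar c_n)$ is a submersion in $\bar Y$ at $\bar Y_0+\diag(p)$, for any $\bar Y_0$ and general $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{slice}, it suffices to show that the maximal minors of the Jacobian have no common factor. Give $\bar u_i,\bar v_i$ the weight $w_i$, where $w_1>\dots>w_n>0$. The initial form of $\bar c_j$ is the term $\psi_j$ of \eqref{leading} with $J=\{1,\dots,j\}$. Each maximal minor of the Jacobian of $(\psi_j)$ is zero or is the initial form of the corresponding minor for $(\bar c_j)$. So it suffices to treat the $\psi_j$.

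Now $\psi_j$ involves only the first $j$ particles. It is therefore enough to show that its partial derivatives in $\bar u_j,\bar v_j$ have no common factor $g$. Since $\psi_j$ is nonzero and bilinear in $\bar u_j,\bar v_j$, such a $g$ involves neither of them and divides $\psi_j$. But $\psi_j$ is semi-invariant under the connected group $GL_j\times GL_j$, acting separately on $\bar u_1,\dots,\bar u_j$ and on $\bar v_1,\dots,\bar v_j$. Hence so is $g$. Applying permutation matrices shows that $g$ is constant.

(2) The polynomial $\bar c_{r+j}$ is homogeneous of degree $j$ in $\bar Y$. Its part of degree $j$ in $p$ is
$$\sum_{|K|=j}\beta_K\prod_{i\in K}p_i,\qquad
\beta_K=\sum_{|J|=r,\ J\cap K=\emptyset}\det\bar u_J\det\bar v_J=\det\Big(\sum_{i\notin K}\bar v_i\bar u_i\Big).$$
The function $\beta_{\{i\}}$ on $Q^n$ does not depend on the $i$th factor, and it is nonzero by Lemma \ref{slice} for $n-1$ particles. So no divisor lies in the zero sets of all the $\beta_{\{i\}}$.

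Suppose that some $\beta_{\{i\}}\neq0$. By the identity $(n-r-|K|)\beta_K=\sum_{i\notin K}\beta_{K\cup\{i\}}$, we may renumber the particles so that $\beta_{\{1,\dots,j\}}\neq0$ for $1\leq j\leq n-r$. The degree-lexicographic leading monomial of $\bar c_{r+j}$ is then $p_1\cdots p_j$. Hence the $\bar c_{r+j}$ are algebraically independent functions of $p$.
\end{proof}

\begin{lemma}\label{reduced}
Let $\Delta\subset\widetilde M$ be closed and irreducible of codimension at most one. At a general point of $\Delta$, the polynomial $P$ is squarefree, and $\eta$ is cyclic at the singular point of $E$ if there is one.
\end{lemma}
\begin{proof}
If $\Delta$ is invariant under all translations of the momenta, take the $p_i$ far apart. Otherwise $\Delta$ meets a general fiber $\{\eta_0+\diag(p)\}$ in a hypersurface.

On a general fiber, the following hold for all $i\neq j$. The entry $\eta_{ij}$ is nonzero at the singular point of $E$, and for no $p$ does the discriminant $(\eta_{ii}-\eta_{jj})^2+4\eta_{ij}\eta_{ji}$ vanish identically on $E$. Indeed, these conditions are open, the discriminant being monic in $p_i-p_j$. They hold when all the $(u_i,v_i)$ are equal and $u_iv_i$ is a single simple pole. In that case $\eta_{ii}-\eta_{jj}$ is constant, and $\eta_{ij}$ has one pole and one zero, both in $\G$.

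Suppose that one of the conclusions fails on all of $\Delta$, and let $Z\subset\C^n$ be a component of the hypersurface. For some $y\notin S$, $Z$ is a component of the discriminant locus of $\eta_0(y)+\diag(p)$. So $Z$ is invariant under simultaneous translation of the $p_i$, and the top-degree part of its equation divides $\prod_{i<j}(p_i-p_j)^2$. After renumbering, there is thus a sequence in $Z$ along which all differences other than $p_1-p_2$ tend to infinity.

By Gershgorin's theorem, $p_1-p_2$ stays bounded, and multiple eigenvalues stay at bounded distance from $p_1$. We may therefore assume that $p_1,p_2$ converge and the other $p_i$ tend to infinity. At any point of $E\setminus S$, the polynomial $\det(t-\eta)/\prod_{i>2}(-p_i)$ then converges to the characteristic polynomial of the limit of the upper left $2\times2$ block.

If $P$ is never squarefree on $Z$, this block has identically vanishing discriminant. If $\eta$ is never cyclic at the singular point, choose orthonormal pairs of eigenvectors there with a common eigenvalue. Their last $n-2$ coordinates tend to zero, so the limiting block is scalar at that point. Both outcomes were excluded above.
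\end{proof}

\subsection{Smoothness in Codimension One}
We will use the following fact \cite{AIK,BGS}: a finite subscheme of a reduced curve on a smooth surface is a flat limit of sets of distinct smooth points of the curve.

\begin{thm}\label{smooth}
The critical locus of $h:M\to B$ has codimension at least two.
\end{thm}
\begin{proof}
Suppose that $\Delta$ is a component of the critical locus of codimension at most one, and let $\cF$ be a general point of $\Delta$. We first observe that near $\cF$, the fiber of $h$ through $\cF$ lies in $\Delta$. This is clear if $\Delta=M$. Otherwise $h$ is dominant, $h(\Delta)$ lies in a hypersurface by generic smoothness, and $\Delta$ is a component of the preimage of that hypersurface.

{\em Case 1: $\Delta$ meets $M^0$.} We replace $\Delta$ by a component of its preimage in $\widetilde M$. By Lemma \ref{reduced}, $P$ is squarefree and $\cF$ is regular at the singular point of $E$. By Lemma \ref{poles}(1), $\cF$ is regular at each $x\in S$ with $r\geq n$. Suppose next that $r<n$ and that $\bar c_r=\det(\bar v\bar u)$ vanishes on $\Delta$. This function is nonzero on $Q^n$ and does not involve $p$, so $\Delta$ is invariant under translation of the momenta. By both parts of Lemma \ref{poles}, $\cF$ is again regular at $x$.

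Let $U$ be the complement in $\G$ of these two kinds of points, and $C_U$ the part of $C\cap\Enat$ over $U$. By \eqref{presentation}, $C_U$ contains no fiber. So it is reduced, and $\cF$ is torsion-free of rank one on it.

We claim that if $\cF$ is invertible on $C_U$, then it is regular on $U$. At $y\notin S$, the eigenspaces of $\eta(y)$ are then one-dimensional. At $x\in S\cap U$ we have $\C^n=\on{im}\bar u\oplus\ker\bar v$; let $Y''$ be the block of $\bar Y$ on $\ker\bar v$. At $z=0$ the matrix \eqref{presentation} has the same cokernel as $t-Y''$, so $Y''$ is cyclic. Since $\bar c_{r+j}=\bar c_r\,c_j(Y'')$, the claim follows from Lemma \ref{poles}(1).

We now deform $\cF$ to such a sheaf. Each stalk of $\cF$ on $C_U$ is isomorphic to an ideal of finite colength. Hence $\cF=\ker(\cF^+\to\cF^+|_Z)$ for a sheaf $\cF^+$ invertible on $C_U$ and a finite subscheme $Z\subset C_U$. Deform $Z$ to sets $Z_s$ of smooth points, and let $\cF_s$ be the corresponding kernels. These sheaves are invertible on $C_U$, agree with $\cF$ near $C\setminus C_U$, and have Fitting support $C$. The conditions defining $M$ are open \cite[Remark 4.7]{BN}, so for small $s$ they lie in the fiber of $h$ through $\cF$, and hence in $\Delta$. They are regular everywhere, which contradicts Lemma \ref{criterion}.

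{\em Case 2: $\Delta$ does not meet $M^0$.} By Lemma \ref{strata}, $\Delta$ coincides with $M^1$ near $\cF$. Let $\phi$ be a nonzero nilpotent endomorphism of the rank two summand $W_q$. The flows of the $H_{i,a,x}$ preserve $h$, so they are tangent to $\Delta$. The flow of $H_{i,a,x}$ moves $W$ by the class in $H^1(\sEnd\,W)$ of the cocycle $z^a\eta^i$ at $x$ \cite[Theorem 5.4]{BN}.

Along $M^1$, the bundle $W$ varies only by tensoring its indecomposable summands with line bundles. Such variations pair to zero with $\phi$ under Serre duality. Therefore $\Res_xz^a\Tr(\eta^i\phi)dz=0$ for all $i,a,x$. These residues are the derivatives of the $H_{i,a,x}$ along $\delta\eta=\phi$. By Proposition \ref{coordinates} this vector lies in $\ker dh$, and so $\Tr(\eta\phi)=0$.

It follows that the block of $\eta$ on $W_q$ preserves $L_q=\ker\phi|_{W_q}$. Choose a frame $e_1,e_2$ of $W_q$ near $S$ with $\phi e_2=e_1$. Lemma \ref{residue}, applied to $L_q$, gives $f_{11}=1$ at a general point of $\Delta$, and hence on $M^1$ near $\cF$. But the conditions \eqref{moment} for $W_q$ are only $f_{21}=0$ and $f_{11}+f_{22}=2$. Replacing $(u_1,u_2)$ by $((1+\epsilon)u_1,(1-\epsilon)u_2)$ gives nearby points of $M^1$ with $f_{11}\neq1$, a contradiction.
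\end{proof}

\section{Tweaking Flows}\label{flows}

\subsection{Central Tweakings}
A Laurent endomorphism of $\cF$ along $E_\infty$ has a principal part in $\sEnd\,\cF(*E_\infty)/\sEnd\,\cF(-E_\infty)$. Its {\em tweaking} \cite[Section 5.1]{BN} is the image of this principal part under the connecting map to
$$H^1(\sEnd\,\cF(-E_\infty))\subset T_\cF M,$$
the space of locally trivial deformations of the framed sheaf. The tweaking is {\em central} if the endomorphism is multiplication by a function. The first assertion below extends \cite[Theorem 5.10(1)]{BN}, with the same sign convention and essentially the same proof.

\begin{lemma}\label{central}
The vector field of $H_{i,a,x}$ is tweaking by the germ $z^at^i$ at $x\in E_\infty$. The classes of these germs span $H^1(\Oo_C(-E_\infty))$ for every $\cF\in M$.
\end{lemma}
\begin{proof}
On \eqref{reduction}, $H_{i,a,x}$ depends only on the first factor. By \cite[Theorem 5.4 and Remark 5.5]{BN}, its flow reglues $W$ over the punctured disc at $x$ by $1+\epsilon z^a\eta^i$, keeping $(\eta,u,v)$ on the two pieces. The construction of $\cF$ is local on $E$. So $\cF$ is deformed by the class in $H^1(\Oo_C(-E_\infty))$ of the cocycle $z^at^i$ over the punctured disc. This cocycle extends over the whole disc as a section of $\Oo_C(*E_\infty)$. Its class is therefore the connecting image of its principal part along $E_\infty$, as claimed.

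The germs $z^at^i$ span $\Oo_C(*E_\infty)/\Oo_C(-E_\infty)$. The cokernel of the connecting map injects into $H^1(C\cap\Enat,\Oo)$. This is a quotient of $H^1(E,\cA)$, which vanishes by Lemma \ref{residue}.
\end{proof}

\begin{lemma}\label{generic central}
Every tweaking of a general $\cF\in M$ is equal in $T_\cF M$ to a central tweaking.
\end{lemma}
\begin{proof}
By Lemmas \ref{slice} and \ref{reduced}, we may assume that $P$ is squarefree and that $\bar c_\rho\neq0$ at each $x\in S$.

Suppose that $r\geq n$ at $x$. Then $\det\eta$ has a pole of order $m_n(x)$, so the image of $uv$ at $x$ has length at least $m_n(x)$. The images of $v$ and $u$ are a submodule and a quotient of $T_x$, each with at most $n$ cyclic summands. So they have length at most $m_n(x)$. It follows that $T_x=\on{im}v\oplus\ker u$, and that $\on{im}v$ has length $m_n(x)$.

Thus $\cF=\cF'\oplus\pi^*T''$, where $T''$ is the sum of these kernels. By \eqref{presentation}, the Fitting support of $\cF'$ is reduced and contains no fiber. The two summands are pure and their supports have no common component, so
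$$\sEnd\,\cF=\sEnd\,\cF'\oplus\pi^*\sEnd\,T''.$$
The second summand has no cohomology after twisting by $-E_\infty$. The map $\Oo_C\to\sEnd\,\cF'$ has a cokernel of finite length. Hence $H^1(\Oo_C(-E_\infty))$ surjects onto $H^1(\sEnd\,\cF(-E_\infty))$, and we apply Lemma \ref{central}.
\end{proof}

\subsection{The Main Theorem}
The following holds for both algebraic and holomorphic vector fields.

\begin{thm}\label{main}
Let $E$, $T$ and $n$ be arbitrary, and let $h_1,\dots,h_d$ be the hamiltonians of Proposition \ref{coordinates}. The sheaf of tweaking flows on $M$ is the free $\Oo_M$-module on the commuting vector fields $X_{h_1},\dots,X_{h_d}$. It coincides with the image of the CM algebroid, and with the image of the algebroid of central tweakings.
\end{thm}
\begin{proof}
By Lemma \ref{central}, the $X_{h_j}$ come from central sections of the CM algebroid. They preserve $C$, so the $h_j$ commute.

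Let $M'$ be the open set where $h$ is a submersion. There the $X_{h_j}$ form a basis of a subbundle of $TM$. By Lemmas \ref{central} and \ref{generic central} and Proposition \ref{coordinates}, a tweaking flow $\xi$ lies in this subbundle at general points. It therefore does so at all points of $M'$ where it is defined. Thus $\xi=\sum f_jX_{h_j}$ there, for unique regular functions $f_j$. Since $M$ is smooth, Theorem \ref{smooth} shows that the $f_j$ extend across $M\setminus M'$.
\end{proof}

\begin{remark}\label{pointwise}
The theorem does not extend to the tweakings of every individual sheaf. Let $n=2$ and $T=\Oo_b^2$, so that $d=3$. Let $\cF$ be the sum of two copies of a spinless one-particle sheaf, which is a line bundle on a section of $\pi$. The tweakings of $\cF$ fill out $H^1(E,\Oo(-b))\otimes\mathfrak{gl}_2$, which has dimension four.
\end{remark}

\section{The Original Hamiltonians}\label{original}

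By Theorem \ref{main}, the flows of the $H_{i,x}$ generate all tweaking flows near $\cF$ if and only if their differentials span the cotangent space of $B$ at $P=h(\cF)$. For $|t|$ large, let $z_\alpha(t)$ be the zeros of $P(z,t)$ in a small punctured disc at $x$, with multiplicity. Expanding the logarithm and integrating by parts gives
\begin{equation}\label{generating}
\sum_{i\geq0}H_{i,x}\,t^{-i-1}=-\frac1{2\pi\sqrt{-1}}\oint\log(P/t^n)\,dz=\sum_\alpha z_\alpha(t).
\end{equation}
In particular, a tangent vector $\dot P\in H^0(\cB)$ kills all the $H_{i,x}$ at a given $x$ if and only if $\oint(\dot P/P)dz=0$ for all large $t=t_x$.

\subsection{Independence of the Branches}
In this subsection $E$ is smooth and $t=t_b$. The function $t$ is transcendental, although $dt=d\kappa-\wp\,dz$ is an algebraic form on $\Enat$.

\begin{prop}\label{transcendence}
Let $z_1,\dots,z_m$ be distinct nonzero Puiseux series in $1/t$ vanishing at $t=\infty$. Suppose that each $(z_\alpha(t),t)$ is a branch of an irreducible algebraic curve in $\Enat$. Embed the function field $K_\alpha$ of that curve in the field of Puiseux series by this branch, and put $K_0=\C(t)$. Then $K_0,\dots,K_m$ are algebraically independent over $\C$.
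\end{prop}
\begin{proof}
Let $K$ be the compositum. Let $\theta_\alpha\in\Omega_{K/\C}$ be the restriction of $d\kappa-\wp\,dz$ to the $\alpha$th curve, and let $\theta_0$ be the differential of $t\in K_0$. The derivation $\del=d/dt$ preserves each $K_\alpha$, and $\theta_\alpha(\del)=1$. The $\theta_\alpha$ are closed, so they are killed by the Lie derivative along $\del$. We must show that they are linearly independent over $K$.

If not, take a shortest relation $\sum_{\alpha\in I}e_\alpha\theta_\alpha=0$, with one coefficient equal to $1$. Taking its Lie derivative shows that all $e_\alpha\in\C$. Let $Z$ be a smooth projective model of $K$, with the induced maps $f_\alpha:Z\to E$ for $\alpha\geq1$. The class $[\wp\,dz]\in H^1(E,\C)$ is nonzero, and $H^1(Z,\C)$ injects into the cohomology of any nonempty Zariski open subset. The relation therefore gives
$$\sum_{\alpha\in I\setminus0}e_\alpha f_\alpha^*[\wp\,dz]=0.$$

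So the kernel of $\bigoplus_{I\setminus0}H^1(E)\to H^1(Z)$ is a nonzero Hodge substructure. It contains a nonzero class of type $(1,0)$, which is a relation $\sum a_\alpha f_\alpha^*dz=0$ with $a_\alpha\in\C$. As $f_\alpha^*dz=z_\alpha'\theta_\alpha$, this relation is proportional to the first one. Hence $0\notin I$, and the functions $z_\alpha'\in K_\alpha$ for $\alpha\in I$ are constant multiples of one another. They are not constant, so any two of these fields are already dependent. Thus $I=\{\alpha,\beta\}$.

Evaluating on $\del$ gives $e_\alpha+e_\beta=0$. So $(f_\alpha-f_\beta)^*$ is not injective on $H^1(E)$, and $f_\alpha-f_\beta$ is constant. This forces $z_\alpha=z_\beta$, a contradiction.
\end{proof}

\begin{thm}\label{torelli}
Let $E$ be smooth and $b\in S$. The values $H_{i,b}(P)$ determine the irreducible factors of $P$ that have a pole at $b$, together with their multiplicities. If $S=\{b\}$, they determine $P$.
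\end{thm}
\begin{proof}
Suppose that $P$ and $P'$ give the same values. By \eqref{generating}, $\sum n_\alpha z_\alpha=0$, where $z_\alpha$ runs over the distinct branches of $PP'$ and $n_\alpha$ is the difference of the two multiplicities. Then $\sum n_\alpha f_\alpha=0$ in $E(K)$, so all $n_\alpha$ vanish by Proposition \ref{transcendence}. If $S=\{b\}$, every monic factor of positive degree has a pole at $b$ by Lemma \ref{residue}.
\end{proof}

\subsection{Generation on a Dense Open Set}
We recall that the monodromy group of a general hyperplane section of an irreducible complex projective curve is the full symmetric group \cite[Chapter III, \S1]{ACGH}.

\begin{thm}\label{generic}
The flows of the $H_{i,x}$ generate all tweaking flows on a dense open subset of $M$, unless $E$ is singular, $S=\{b\}$ and $m_n(b)\geq2$. In that case they span a module of rank $n<d$.
\end{thm}
\begin{proof}
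First let $E$ be singular and $S=\{b\}$. Apply the residue theorem to $\tau_P((\kappa+\zeta)^{i+1})dz$ on the normalization. It expresses $H_{i,b}$ through the values of the $\tau_P(\kappa^j)$ at the singular point, which are the power sums of $n$ numbers. So the rank is at most $n$. It equals $n$ because $H_{1,b},\dots,H_{n,b}$ are among the coordinates on $B$. Finally, $d>n$ exactly when $m_n(b)\geq2$.

Now exclude this situation. By Proposition \ref{coordinates} we may assume that $m=m_n(x)\geq2$ for some $x$. If the $dH_{i,x}$ do not span generically, there is a nonzero rational vector field $P\mapsto\dot P$ on $B$ killing them. We claim that, for general $P$, the section $\dot P$ vanishes on the branches $z_\alpha(t)$ at $x$.

If $E$ is smooth and $x=b$, the claim follows from Theorem \ref{torelli}, applied along integral curves of the vector field.

In the other cases $t_x$ is a rational function on $\Enat$. For $c\in\C$, let $P_c\in\C(E)$ be the restriction of $P$ to $t_x=c$. Let $L$ be the span of the $P_c$ for $P\in B$. It does not depend on $c$, since $B$ is invariant under translation of $t$, and it contains $H^0(\Oo(D_n))$.

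The system $L$ maps $E$ birationally onto its image. This is clear if $\deg D_n\geq3$. Otherwise $D_n=2x$ with $x\neq b$, and the only alternative is that all elements of $L$ are invariant under reflection in $x$. But $P_c$ and $\del_cP_c$ have poles of orders $n$ and $n-1$ at $b$, and no other poles away from $x$. The reflection would have to fix $b$, and both orders would be even, which is impossible.

A general element of $L$ has a pole of order $m$ at $x$ and at least one other pole. So it has more than $m$ zeros, and they are simple. For large $c$, differentiating \eqref{generating} shows that the values of $\dot P_c/\del_zP_c$ at the $m$ zeros near $x$ add up to zero. Continue this identity analytically in $P$. The monodromy is the full symmetric group, so the identity holds for every set of $m$ zeros. All the values are therefore equal, hence zero. This proves the claim.

The variety of pairs $(P,e)$, with $e\in\Enat$ lying over $\G\setminus S$ and $P(e)=0$, is an affine bundle over an open subset of $\Enat$. So it is irreducible. By the claim, the rational function $\dot P(e)$ vanishes on a nonempty analytic open subset of it, hence everywhere. A general $P$ is squarefree and $\dot P$ has degree less than $n$, so $\dot P=0$. This is a contradiction.
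\end{proof}

\subsection{Generation Everywhere}
The next result shows that the hamiltonians with $a>0$ cannot be left out of Theorem \ref{main}, even for smooth $E$.

\begin{thm}\label{everywhere}
Suppose that $b\in S$ and $m_n(b)\geq2$. The flows of the $H_{i,x}$ generate all tweaking flows on $M$ if and only if $E$ is smooth, $T=\Oo_b^2$ and $n$ is odd.
\end{thm}
\begin{proof}
Here $\del_z$ denotes the derivative at fixed $t_b$, which is a derivation of $\cA$. Call a polynomial {\em spinless at $x$} if it is the spectral polynomial of an $\Oo_x$-framed sheaf.

Suppose that $\lambda_1\geq2$ at $b$. Any $P$ of degree $n$ that is spinless at $b$ lies in $h(M)$: take $v$ with values in the socle of the first summand of $T_b$. The vector $\dot P=\del_zP$ is nonzero and lies in $H^0(\cB)$. It varies $\Tr\eta^j$ by a derivative at $b$, and by a regular function at the other points of $S$. So it kills all the $H_{i,x}$.

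Otherwise $T_b=\Oo_b^r$ with $r,n\geq2$. Let $P_1$ be spinless at $b$ of degree $\lfloor n/2\rfloor$. If $n$ is even, put $R=1$. If $n$ is odd and $T\neq\Oo_b^2$, let $R$ have degree one and be spinless at a point in the support of $T/\Oo_b^2$. Then $P=P_1^2R$ lies in $h(M)$, by taking direct sums. Put $\dot P=R\,\del_zP_1\neq0$. It has degree at most $n-2$, and its coefficient of $t^{n-2}$ has at most a double pole at $b$. The other bounds defining $\cB$ are clear, so $\dot P\in H^0(\cB)$. Since $\dot P/P=-\del_z(1/P_1)$, this vector kills all the $H_{i,x}$.

There remains $T=\Oo_b^2$ with $n$ odd. For singular $E$, apply Theorem \ref{generic}. Let $E$ be smooth and $P\in B$. Each irreducible factor $P_\nu$ of $P$ has a pole at $b$, and pole orders add under multiplication. So there are at most two factors. Their degrees $n_\nu$ are distinct because $n$ is odd, and in particular $P$ is squarefree. If $\dot P$ kills the $H_{i,b}$, then
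$$\sum_\alpha\frac{\dot P}{\del_zP}(z_\alpha(t),t)=-\Res_{z=0}\frac{\dot P}{P}\,dz\in\C(t).$$
By Proposition \ref{transcendence}, $\dot P/\del_zP$ is a constant $e_\nu$ on each curve $P_\nu=0$. Hence $\dot P/P=\sum e_\nu\del_zP_\nu/P_\nu$, and $\tau_P(t^j)$ varies by $\sum e_\nu\del_z\tau_{P_\nu}(t^j)$.

On $B$, the function $\tau_P(t^j)$ has a pole of order at most $j$, while $\tau_{P_\nu}(t)$ has leading term $n_\nu/z$. So $\sum e_\nu n_\nu=0$. If there are two factors, each has a simple pole, so $\tau_{P_\nu}(t^2)$ has leading term $n_\nu^2/z^2$ and also $\sum e_\nu n_\nu^2=0$. In either case all $e_\nu$ vanish, and $\dot P=0$.
\end{proof}

\section{Complete Integrability}\label{integrability}

\subsection{Additional Integrals}
Fix $x\in S$. Let $u^\alpha$ be the columns of $u$ and $v^\alpha$ the rows of $v$ in \eqref{local}. Let $T^\ell\subset T_x$ be the sum of the cyclic summands with $\alpha\geq\ell$. The group $\Aut T^\ell$ acts on $M$ by changing the framing, with moment map $\mu_\ell(\xi)=\langle u,\xi v\rangle$. The components of $\mu_\ell$ are the coefficients of $v^\alpha u^\beta$ modulo $z^{\min(\lambda_\alpha,\lambda_\beta)}$, for $\alpha,\beta\geq\ell$.

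\begin{defn}\label{GT}
For $2\leq\ell\leq r$ and $1\leq j\leq\rho_\ell=\min(n,r-\ell+1)$, put
$$G_{\ell,j}(z)=z^{\lambda_\ell+\dots+\lambda_{\ell+j-1}}\;c_j\Big(\big(z^{-\lambda_\beta}v^\alpha u^\beta\big)_{\alpha,\beta\geq\ell}\Big)\in\C[[z]],$$
where $c_j$ is the sum of the principal $j\times j$ minors. The {\em integrals of level $\ell$ at $x$} are the first $\lambda_{\ell+j-1}$ Taylor coefficients of each $G_{\ell,j}$.
\end{defn}

The map $\mu_\ell$ determines the principal minor of $(v^\alpha u^\beta)$ on a set $I$ modulo $z^{\min_I\lambda_\alpha}$. Since $\sum_I\lambda_\alpha-\min_I\lambda_\alpha\leq\lambda_\ell+\dots+\lambda_{\ell+j-2}$, the integrals of level $\ell$ are polynomials in $\mu_\ell$. They are invariant, because a lift of an automorphism of $T^\ell$ conjugates the displayed matrix. Summing over $\ell$, $j$ and $x$, their number is $nk-d$.

\subsection{The Integrable System}

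\begin{thm}\label{aci}
The hamiltonians $h_1,\dots,h_d$ and the integrals of Definition \ref{GT} are $nk$ independent commuting functions on $M$. Every connected component of a general level set is a Zariski open subset of a torsor under a connected commutative algebraic group, and the flows are translation invariant on it.
\end{thm}
\begin{proof}
The $h_j$ are $\Aut T$-invariant, so they commute with all functions of the $\mu_\ell$. Likewise the integrals of level $\ell$ commute with all functions of $\mu_\ell$, which include the integrals of level at least $\ell$. Integrals at different points of $S$ commute as well.

For independence, fix $x$ and put $G_{1,j}=z^{m_j(x)}c_j(\eta)$ for $1\leq j\leq n$, and $\rho_1=\rho$. For each $\ell\geq1$, the values $G_{\ell,j}(0)$ with $j\leq\rho_\ell$ are generically a submersion in $\bar u^\ell$. To see this, take $\bar v^{\ell+i-1}=e_i^*$ for $1\leq i\leq\rho_\ell$, take $\bar u^{\ell+i}=e_i$ for $1\leq i<\rho_\ell$, and let the later rows and columns vanish. Then $G_{\ell,j}(0)=\pm e_j^*(\bar u^\ell)$. By Lemma \ref{slice}, the submersion property holds at a general point of $M$. The $G_{1,j}(0)$ with $j>r$ are a submersion in $\bar Y$ there, by Lemma \ref{poles}(2).

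Level $\ell\geq2$ involves neither $Y$ nor $u^1,\dots,u^{\ell-1}$, so the Jacobian is block triangular. By Nakayama's lemma we can vary $(Y,u)$ over $\C[[z]]$ so as to preserve $P$ and give arbitrary variations to the $G_{\ell,j}$ with $\ell\geq2$. By Lemma \ref{criterion}, the additional integrals thus have independent differentials on $\ker dh$. Together with Theorem \ref{smooth}, this proves independence.

Let $\Phi$ be a connected component of a level set over a regular value. Any two of its points are joined by flows. Each flow either fixes $\mu_\ell$ or acts through $\Aut T^\ell$, so $\mu_\ell(\Phi)$ lies in a single coadjoint orbit. At a point of that orbit, the differentials of the integrals of level $\ell$ lie in the Lie algebra of the stabilizer and are fixed by the stabilizer. Let $A_\ell$ be the Zariski closure of the exponential of their span. It is connected and central in the stabilizer, so it is canonically independent of the point, and it acts algebraically on the preimage of the orbit.

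The flows of level $\ell$ form a dense subgroup of $A_\ell$. Hence the groups $A_\ell$, for all $\ell$ and $x$, preserve $\Phi$ and commute on it. Let $A$ be their product.

Let $J$ be the identity component of the group of line bundles on $C$ trivialized along $C\cap E_\infty$. It acts on framed sheaves on $C$ by tensor product, commuting with changes of framing. By Lemma \ref{central}, its Lie algebra acts through the flows of the $h_j$ and gives all of them. For $\cF\in\Phi$, the set $J_\cF$ of $L\in J$ with $L\otimes\cF\in M$ is Zariski open, hence connected. So these sheaves $L\otimes\cF$ lie in $\Phi$ and have the same moment maps as $\cF$. It follows that the actions of $J$ and $A$ commute.

Each orbit map $J_\cF\times A\to\Phi$ is a submersion, so all orbits are open. As $\Phi$ is connected, there is only one. Thus $\Phi$ is an open subset of the quotient of $J\times A$ by the stabilizer of $\cF$, and the flows are translation invariant.
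\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, {\em Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem[AIK]{AIK} A. Altman, A. Iarrobino and S. Kleiman, Irreducibility of the compactified Jacobian, in {\em Real and Complex Singularities (Oslo, 1976)}, 1--12.

\bibitem[Ax]{Ax} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971), 252--268.

\bibitem[Ba]{Ba} D. Baraglia, Classification of the automorphism and isometry groups of Higgs bundle moduli spaces, arXiv:1411.2228.

\bibitem[BN1]{BN} D. Ben-Zvi and T. Nevins, Flows of Calogero-Moser systems, arXiv:math/0603722.

\bibitem[BN2]{BN2} D. Ben-Zvi and T. Nevins, $\mathcal D$-bundles and integrable hierarchies, arXiv:math/0603720.

\bibitem[BGS]{BGS} J. Brian\c con, M. Granger and J.-P. Speder, Sur le sch\'ema de Hilbert d'une courbe plane, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 1--25.

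\bibitem[BB]{BB} J. Brown and J. Brundan, Elementary invariants for centralizers of nilpotent matrices, arXiv:math/0611024.

\bibitem[CS]{CS} O. Chalykh and A. Silantyev, KP hierarchy for the cyclic quiver, J. Math. Phys. 58 (2017), 071702.

\bibitem[FG]{FG} M. Fairon and T. G\"orbe, Superintegrability of Calogero-Moser systems associated with the cyclic quiver, arXiv:2101.05520.

\bibitem[GH]{GH} J. Gibbons and T. Hermsen, A generalisation of the Calogero-Moser system, Physica D 11 (1984), 337--348.

\bibitem[HI]{HI} E. Hrushovski and M. Itai, On model complete differential fields, Trans. Amer. Math. Soc. 355 (2003), 4267--4296.

\bibitem[KW]{KW} B. Kostant and N. Wallach, Gelfand-Zeitlin theory from the perspective of classical mechanics I, arXiv:math/0408342.

\bibitem[KBBT]{KBBT} I. Krichever, O. Babelon, E. Billey and M. Talon, Spin generalization of the Calogero-Moser system and the matrix KP equation, arXiv:hep-th/9411160.

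\bibitem[Ng]{Ng} B. C. Ng\^o, Le lemme fondamental pour les alg\`ebres de Lie, Publ. Math. IH\'ES 111 (2010), 1--169.

\bibitem[NPT]{NPT} M. P. Noordman, M. van der Put and J. Top, Autonomous first order differential equations, arXiv:1904.08152.

\bibitem[PPY]{PPY} D. Panyushev, A. Premet and O. Yakimova, On symmetric invariants of centralisers in reductive Lie algebras, arXiv:math/0610049.

\bibitem[Pe]{Pe} M. Penciak, Spectral description of the spin Ruijsenaars-Schneider system, arXiv:1909.08107.

\bibitem[PZ]{PZ} V. Prokofev and A. Zabrodin, Elliptic solutions to matrix KP hierarchy and spin generalization of elliptic Calogero-Moser model, arXiv:2103.07357.

\bibitem[Re]{Re} N. Reshetikhin, Degenerate integrability of spin Calogero-Moser systems and the duality with the spin Ruijsenaars systems, arXiv:math/0202245.

\bibitem[Ro]{Ro} M. Rosenlicht, The nonminimality of the differential closure, Pacific J. Math. 52 (1974), 529--537.

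\bibitem[Th]{Th} A. Thimm, Integrable geodesic flows on homogeneous spaces, Ergodic Theory Dynam. Systems 1 (1981), 495--517.

\end{thebibliography}

\end{document}
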